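\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\diag}{\operatorname{diag}}
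\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}

\title{Non-nuclear subalgebras with the same homotopy type\\ and Cuntz semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a separable \CA\ which is not of type I. We construct continuum many
non-nuclear \SCA s $A\subset B$, no two of them stably isomorphic, such that the
inclusion is a homotopy equivalence and induces an isomorphism
$$\Cu(D\otimes A)\cong \Cu(D\otimes B)$$
for every \CA\ $D$. Each $A$ has the same ideal lattice and the same tracial states
as $B$. It follows that a separable simple \CA\ is determined among simple \CA s by
its homotopy type if and only if it is elementary. In particular, the Jiang--Su
algebra and the UHF-algebras are homotopy equivalent to simple exact $\cZ$-stable
\CA s which are not nuclear.
\end{abstract}

\section{Introduction}

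The first non-nuclear \SCA\ of a nuclear \CA\ was found by M.-D.~Choi, inside
$\mathcal{O}_2$ (\cite{Ch}). B.~Blackadar then proved that every \CA\ which is not
of type I contains a non-nuclear \SCA\ (\cite{Bl}). That subalgebra comes from a
subquotient, and it need not resemble the ambient algebra. For AF-algebras,
M.~D\u{a}d\u{a}rlat obtained much more (\cite{D2}). If $B$ is a unital separable
AF-algebra which is not of type I, then there are \CA s $A\subset B\subset A'$ of
real rank zero and stable rank one, with $A$ non-nuclear and $A'$ non-exact, both of
which are \emph{asymptotically} homotopy equivalent to $B$. His method has since
given a tracially AF algebra which does not absorb the Jiang--Su algebra $\cZ$
(\cite{NW}; see \cite{MA} for an exact example). X.~Fu and H.~Lin combined it with
dimension drop algebras to obtain non-nuclear simple \CA s with the Elliott
invariant of $\cZ$, and with any weakly unperforated Elliott invariant (\cite{FL}).

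For simple \CA s, homotopy equivalence is far more restrictive than its asymptotic
version. The two algebras must embed into each other, and the homotopies must run
through embeddings. Thus exactness is a homotopy invariant of simple \CA s,
although by \cite{D2} it is not an invariant of asymptotic homotopy equivalence.
In the presence of nuclearity, the homotopy type can determine the algebra.
C.~Schafhauser proved, without the UCT, that two unital separable simple nuclear
$\cZ$-stable \CA s in which projections separate traces are isomorphic as soon as
they are homotopy equivalent (\cite[Corollary B]{Sch}).

These results leave two questions open. Is any non-elementary simple \CA, for
instance $\cZ$ or a UHF-algebra, determined by its homotopy type among \emph{all}
simple \CA s? And does every separable \CA\ which is not of type I contain a
non-nuclear model of itself, as AF-algebras do?

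We answer the first question in the negative (for separable algebras) and the
second in the affirmative. Let $B$ be any separable \CA\ which is not of type I.
We construct a non-nuclear \SCA\ $A\subset B$ such that the inclusion is a homotopy
equivalence, with homotopies that preserve all ideals. Homotopy invariants do not
control the Cuntz semigroup in general (cf.\ \cite{To}), but our inclusion also
induces an isomorphism $\Cu(D\otimes A)\to\Cu(D\otimes B)$ for every \CA\ $D$. It
identifies the ideal lattices and the tracial state spaces as well
(Theorem \ref{Tmodel}). There are continuum many such subalgebras up to stable
isomorphism (Theorem \ref{Tmany}). Hence the only separable simple \CA s which are
homotopy rigid in the above sense are the matrix algebras and the compact operators
(Corollary \ref{Crigid}). In particular, for every algebra to which Schafhauser's
theorem applies, its conclusion fails if the second algebra is assumed to be exact
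rather than nuclear (Corollary \ref{CZ}).

As in \cite{Go} and \cite{D2}, our connecting maps are diagonal. One entry carries
a non-nuclear algebra along, and the other entries control the ideals. As in
\cite{FL}, the non-nuclear algebra is a unitized cone, which is contracted along an
interval in order to meet a boundary condition. There are three further
difficulties. First, $B$ may have no non-trivial projections and no regularity
properties. We work with approximately central cones, which exist as soon as $B$ is
not of type I, and with a generalized inductive limit in the sense of \cite{BK}.
Second, contractions of the building blocks do not commute with the connecting maps,
and so do not pass to the limit. We arrange that each connecting map supplies the
unitaries which correct this defect at the \emph{next} stage. Third, strict
comparison is not available for computing the Cuntz semigroup. It is replaced by a
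telescoping argument along the contraction.

The sections are arranged in the following way. Section 2 fixes notation and states
the theorems that we quote. Section 3 produces approximately central cones in $B$.
In Section 4 we introduce the diagonal maps and prove three properties of them.
The inductive limit is constructed in Section 5. In Section 6 we determine its
homotopy type and its Cuntz semigroup, and show how to make it non-nuclear.
Section 7 contains the main theorems and their consequences.

\section{Preliminary}

Homomorphisms are $*$-homomorphisms, ideals are closed and two-sided, and $\otimes$
is the minimal tensor product. A homotopy is a point-norm continuous path of
homomorphisms. A homomorphism $\kappa: A\to B$ is a homotopy equivalence if there is
a homomorphism $j: B\to A$ such that $j\kappa$ and $\kappa j$ are homotopic to the
identity maps.

\begin{nota}
For a \CA\ $E$, we write $E_+^1$ for the set of positive contractions, $T(E)$ for
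the set of tracial states, and $E^\dagger$ for $E$ with a new unit adjoined.
If $\phi$ is a unital completely positive (u.c.p.) map, then $\phi$ also denotes its
tensor product with identity maps. Throughout, $U=\bigotimes_{i=1}^\infty M_2$ is the
CAR algebra and $U_p\cong M_{2^p}$ is the product of its first $p$ factors.
\end{nota}

\begin{nota}
For a unital \CA\ $E$, let
$$P(E)=\{f\in C([0,1],E): f(0)\in \C 1\}.$$
If $D$ is unital, then $D\otimes P(E)$ consists of those
$x\in C([0,1],D\otimes E)$ with $x(0)\in D\otimes 1$. We identify $D$ with
$D\otimes 1$.
\end{nota}

\begin{df}
For $a,b\in E_+$, write $a\lesssim b$ if $a$ is in the closure of
$\{c^*bc: c\in E\}$, and $a\sim b$ if $a\lesssim b\lesssim a$. The Cuntz semigroup
$\Cu(E)$ consists of the classes $\la a\ra$ of elements $a\in (E\otimes\cK)_+$.
We use the following standard facts (see \cite{R2}).

(C1) If $a\le b$ are self-adjoint, then $a_+\lesssim b_+$. In particular, if
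$\|a-b\|\le\eta$ and $s\ge 0$, then $(a-s-\eta)_+\lesssim (b-s)_+$.

(C2) $\la a+b\ra\le \la a\ra+\la b\ra$, with equality if $ab=0$.

(C3) In a commutative \CA, $a\lesssim b$ if $\{a>0\}\subset\{b>0\}$.

(C4) If the distance from $a$ to the ideal generated by $b$ is less than $s$, then
$\la (a-s)_+\ra\le L\la b\ra$ for some integer $L$.

Also, for elements of an ideal, the relation $\lesssim$ is the same in the ideal as
in the whole algebra.
\end{df}

\begin{df}\label{Dasym}
A sequence of u.c.p.\ maps $\Phi_m: E\to E'$ is asymptotically multiplicative if
$\|\Phi_m(xy)-\Phi_m(x)\Phi_m(y)\|\to 0$ for all $x,y\in E$. The same then holds on
$E\otimes Y$ for every unital \CA\ $Y$, uniformly on compact subsets. If
$u\in E\otimes Y$ is a unitary, then $\Phi_m(u)$ is invertible for large $m$, and its
unitary polar part $u_m$ satisfies $\|u_m-\Phi_m(u)\|\to 0$. Hence
\begin{equation}\label{polar}
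\|u_m\Phi_m(x)u_m^*-\Phi_m(uxu^*)\|\to 0\qquad (x\in E\otimes Y).
\end{equation}
If $Y=C([0,1],Y_0)$ and $u(t_0)=1$, then $u_m(t_0)=1$.
\end{df}

\begin{df}
Let $C$ and $E$ be unital separable \CA s. We say that $C$ \emph{approximately
factors through} $E$ if there are u.c.p.\ maps $\alpha_n: C\to E$ and
$\beta_n: E\to C$ with $\|\beta_n\alpha_n(c)-c\|\to 0$ for all $c\in C$. This relation
is transitive. If it holds and $E$ is nuclear, then $C$ is nuclear.
\end{df}

The construction relies on the following known results.

\begin{thm}\label{Tquoted}
\hfill

{\rm (1) (\cite{Gl})} A separable \CA\ $B$ which is not of type I has an irreducible
representation $\pi$, on a separable Hilbert space $H$, such that $\pi(B)$ contains
no non-zero compact operator.

{\rm (2) (\cite{Vo})} For such a $\pi$, with $B$ unital, and for every $n\ge 1$, there
are unitaries $W_m: H\to H\otimes\C^n$ such that
$\|W_m\pi(b)W_m^*-\pi(b)\otimes 1\|\to 0$ for all $b\in B$.

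{\rm (3) (\cite[Theorem 10.2.1]{Lo})} The cone $C_0((0,1],M_n)$ is projective: every
homomorphism from it to a quotient $E/I$ lifts to a homomorphism into $E$.

{\rm (4) (\cite{Ki} and \cite{EH}; see also \cite[Chapter 9]{Wa})} Every unital
separable exact \CA\ is a quotient of a unital \SCA\ of $U$, by a quotient map which
has a u.c.p.\ right inverse.
\end{thm}

\section{Approximately central cones}

In Sections 3--6, $B$ is a unital separable \CA\ which is not of type I. We fix $\pi$
as in Theorem \ref{Tquoted}(1), and denote by $\cV$ the set of vector states of $\pi$.

Let $\nu$ be a product of pure states on $U$. For $N\ge 1$, index the rows and
columns of $M_N$ by $0,1,\dots,N-1$. Put
$$G_N=P(M_N\otimes U),\qquad \mu(g)=\nu(g(1)_{00})\quad (g\in G_N).$$
Thus $\mu$ is a state of $G_N$.

H.~Ando and E.~Kirchberg showed that the central sequence algebra of $B$ has large
non-commutative subquotients (\cite{AK}). We need a statement of this kind with
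control of a state, and we prove it directly. The first lemma is a familiar
convexity argument (cf.\ \cite{AP}).

\begin{lem}\label{Lconvex}
Let $\sigma$ be an irreducible representation of $B$, and let $T$ be a contraction on
its Hilbert space. Suppose that $b_1,\dots,b_l\in B$ and $\|[T,\sigma(b_i)]\|<\eta_i$.
Then every $*$-strong neighborhood of $T$ contains $\sigma(x)$ for some contraction
$x\in B$ with $\|[x,b_i]\|<\eta_i$ for all $i$.
\end{lem}

\begin{proof}
After rescaling the $b_i$, we may assume that $\eta_i=1$. Let $W$ be a convex
$*$-strong neighborhood of $T$, and let $S$ be the convex set of contractions
$x\in B$ with $\sigma(x)\in W$. Identify $\sigma(B)''$ with a direct summand of
$B^{**}$, and let $\tilde T\in B^{**}$ correspond to $T$. Then
$\|[\tilde T,b_i]\|<1$. By the Kaplansky density theorem, $\tilde T$ is in the
weak* closure of $S$.

Suppose that the convex set $\{([x,b_i])_{i=1}^l: x\in S\}$ misses the open unit ball
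of $\bigoplus_{i=1}^l B$. Then some functional of norm one has real part at least $1$
on this set, and hence on its weak* closure in the bidual. That closure contains
$([\tilde T,b_i])_{i=1}^l$, which has norm less than $1$. This is a contradiction.
\end{proof}

\begin{lem}\label{Lcentral}
Let $N\ge 1$ and $\omega\in\cV$. There are u.c.p.\ maps $\Phi_m: B\otimes G_N\to B$
and states $\omega_m'\in\cV$ such that

{\rm (1)} $(\Phi_m)$ is asymptotically multiplicative,

{\rm (2)} $\|\Phi_m(b\otimes 1)-b\|\to 0$ for all $b\in B$, and

{\rm (3)} $\omega_m'\circ\Phi_m\to\omega\otimes\mu$ in the weak* topology.
\end{lem}

\begin{proof}
Let $\ep>0$, and let $\mathcal{G}\subset G_N$ be a finite set of contractions which
contains $1$. By separability and a diagonal argument, it suffices to find a sequence
which satisfies (2), and which satisfies (1) and (3) up to $3\ep$ on the elements
$b\otimes g$ with $\|b\|\le 1$ and $g\in\mathcal{G}$.

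The trace preserving conditional expectations $U\to U_p$ give u.c.p.\ maps from $G_N$
onto the nuclear subalgebras $P(M_N\otimes U_p)$, and these maps converge pointwise
to the identity. So there are integers $p,l$ and u.c.p.\ maps $\alpha: G_N\to M_l$
and $\beta: M_l\to R:=P(M_N\otimes U_p)$ such that
$$\|\beta\alpha(gg')-gg'\|<\ep\qquad (g,g'\in\mathcal{G}).$$
Write $M_N\otimes U_p=M_n$. There is a unit vector $\zeta\in\C^n$ with
$\mu(g)=\la g(1)\zeta,\zeta\ra$ for $g\in R$. Let $\xi\in H$ be a unit vector which
gives $\omega$. Put $\pi_m=\Ad W_m\circ\pi$, where $W_m$ is as in
Theorem \ref{Tquoted}(2), and let $\omega_m'\in\cV$ be the state given by $\pi_m$ and
$\xi\otimes\zeta$.

Let $\cD$ be the set of bounded sequences $x=(x_m)$ in $B$ such that
$\|[x_m,b]\|\to 0$ for all $b\in B$, and $\pi_m(x_m)$ converges $*$-strongly to
$1\otimes q(x)$ for some $q(x)\in M_n$. Then $\cD$ is a unital \CA, and
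$q:\cD\to M_n$ is a unital homomorphism.

We claim that $q$ is surjective. Let $y\in M_n$ be a contraction, and let $(b_i)$ be
dense in $B$. By Lemma \ref{Lconvex}, there is a contraction $x_m\in B$ such that
$$\|[x_m,b_i]\|<2\|\pi_m(b_i)-\pi(b_i)\otimes 1\|+1/m\qquad (i\le m),$$
and such that $\pi_m(x_m)-1\otimes y$ and its adjoint have norm less than $1/m$ on
each of the first $m$ vectors of a fixed orthonormal basis. Then $(x_m)\in\cD$ is
mapped to $y$, which proves the claim.

By Theorem \ref{Tquoted}(3), there is a unital homomorphism
$\psi=(\psi_m): R\to\cD$ with $q\psi(g)=g(1)$. The matrix $(\beta(e_{ij}))_{i,j}$ is
positive, so $\beta(e_{ij})=\sum_k v_{ki}^*v_{kj}$ for some $v_{ki}\in R$. For
$x\in B\otimes G_N$, write $\alpha(x)=(x_{ij})\in M_l(B)$ and define
$$\Phi_m(x)=\sum_{i,j,k}\psi_m(v_{ki})^*\,x_{ij}\,\psi_m(v_{kj}).$$
Each $\Phi_m$ is u.c.p. Since the elements of $\cD$ are central sequences,
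$$\|\Phi_m(b\otimes g)-b\,\psi_m(\beta\alpha(g))\|\to 0\qquad (b\in B,\ g\in G_N).$$
This gives (2). For contractions $b,b'\in B$ and $g,g'\in\mathcal{G}$, it also gives
$$\limsup_m\|\Phi_m(b\otimes g)\Phi_m(b'\otimes g')-\Phi_m(bb'\otimes gg')\|
\le\|\beta\alpha(g)\beta\alpha(g')-\beta\alpha(gg')\|\le 3\ep.$$
Finally, $\pi_m(b\,\psi_m(\beta\alpha(g)))$ converges strongly to
$\pi(b)\otimes\beta\alpha(g)(1)$. So $\omega_m'(\Phi_m(b\otimes g))$ converges to
$\omega(b)\mu(\beta\alpha(g))$, which is within $\ep$ of $\omega(b)\mu(g)$.
\end{proof}

\section{Basic properties of the diagonal maps}

In Sections 4--6, we fix a \SCA\ $C\subset U$ containing $1_U$, and put $P=P(C)$.
For $t\in[0,1]$, define $\theta_t: P\to P$ by
$$\theta_t(f)(s)=f(ts).$$
Then $\theta_1=\id$, $\theta_0(f)=f(0)$ and $\theta_s\theta_t=\theta_{st}$. On a tensor
product, $\theta_t$ always acts on the factor $P$. In this section $D$ is an
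arbitrary unital \CA.

\begin{df}\label{Ddelta}
Let $k,L\ge 1$. Put $N=1+(k+1)L$ and $G=G_N$. Let $\lambda_1,\dots,\lambda_{N-1}$ be a
list in which each of the numbers $0,1/k,2/k,\dots,1$ occurs $L$ times, ordered so
that $\lambda_j=j/k$ for $1\le j\le k$.

We view the elements of $D\otimes G\otimes P$ as the continuous functions
$y:[0,1]\to M_N(D\otimes U\otimes P)$ for which $y(0)\in 1_N\otimes(D\otimes 1\otimes P)$.
For $x\in D\otimes P$, we regard $\theta_r(x)$ as an element of $D\otimes 1\otimes P$,
and a value $x(r)\in D\otimes C$ as an element of $D\otimes U\otimes 1$. For
$s,t\in[0,1]$, define a unital homomorphism
$\dt_{s,t}: D\otimes P\to D\otimes G\otimes P$ by
\begin{equation}\label{delta}
\dt_{s,t}(x)(r)=\diag\big(\theta_{rt}(x),\,x(rs\lambda_1),\,\dots,\,x(rs\lambda_{N-1})\big).
\end{equation}
At $r=0$ all the entries equal $x(0)$, so the boundary condition holds. The map
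$\dt_{s,t}$ is the tensor product of $\id_D$ with a homomorphism $P\to G\otimes P$.
Put $\dt=\dt_{1,1}$. Then
\begin{equation}\label{deltarel}
\theta_t\circ\dt=\dt_{1,t},\qquad \dt\circ\theta_t=\dt_{t,t},\qquad
(\id_D\otimes\mu\otimes\id_P)\circ\dt=\id.
\end{equation}
\end{df}

\begin{df}
A finite subset $S\subset D\otimes P$ is \emph{$\ep$-flat} (over $D$) if there is a
unitary $z\in C([0,1],D\otimes U)$ with $z(0)=1$ such that
$$\|z(t)x(t)z(t)^*-x(0)\|<\ep\qquad (x\in S,\ t\in[0,1]).$$
It is essential that $z$ may take values in $D\otimes U$, and not only in $D\otimes C$.
\end{df}

The first lemma says that $\dt$ makes any finite set flat. Its proof uses the
approximately inner flip of $U$ (\cite{ER}), and the well known device of shifting a
sampled homotopy along the diagonal (cf.\ \cite{D1}).

\begin{lem}\label{Lflat}
Let $F\subset D\otimes P$ be finite and let $\ep>0$. There is $k_0$ such that
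$\dt(F)$ is $\ep$-flat over $D\otimes G$ whenever $k\ge k_0$ and $L\ge 1$.
\end{lem}

\begin{proof}
Put $\eta=\ep/6$. Choose $k_0$ such that $\|x(s)-x(s')\|\le\eta$ for $x\in F$ and
$|s-s'|\le 1/k_0$. Let $k\ge k_0$, and put $g(\tau)=\min\{1,k\tau\}$.

Let $t$ denote the variable of $P$. Then $\dt(x)$ is the function
$$(r,t)\mapsto\diag\big(x(rt)^{(2)},x(r\lambda_1)^{(1)},\dots,x(r\lambda_{N-1})^{(1)}\big)
\in M_N(D\otimes U\otimes U),$$
where the superscript indicates which copy of $U$ is used. We need a continuous
unitary function $z(r,t)$, equal to $1$ when $rt=0$, which conjugates $\dt(x)(r,t)$
to within $\ep$ of $\dt(x)(r,0)$.

The set $\{x(s): x\in F,\ s\in[0,1]\}$ is compact. So, for large $p$, the flip
unitary $\sigma_1\in U_p\otimes U_p$ satisfies
$\|\sigma_1x(s)^{(2)}\sigma_1^*-x(s)^{(1)}\|\le\eta$ for all $x\in F$ and all $s$.
Join $\sigma_0=1$ to $\sigma_1$ by a path of unitaries
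$\sigma_\tau\in U_p\otimes U_p$. Then
\begin{equation}\label{flat1}
\|\sigma_{g(rt)}\,x(rt)^{(2)}\,\sigma_{g(rt)}^*-x(rt)^{(1)}\|\le 2\eta.
\end{equation}
Indeed, this is clear if $rt\ge 1/k$. Otherwise $x(rt)$ is within $\eta$ of
$x(0)\in D$, which commutes with every $\sigma_\tau$.

Next consider the first $k+1$ entries, now all in the first copy of $U$:
$$d(r,t)=\diag\big(x(rt),x(r/k),x(2r/k),\dots,x(r)\big).$$
Define a path of unitaries $v:[0,1]\to M_{k+1}$ by $v(0)=1$ and
$v(t)=R_j(t)v(j/k)$ for $t\in[j/k,(j+1)/k]$. Here $R_j$ is a path of unitaries which
act only on the coordinates $j$ and $j+1$, running from the identity to the
transposition of these two coordinates. Conjugation by $v(j/k)$ moves the entry in
position $0$ to position $j$, and moves the entries in positions $1,\dots,j$ back by
one place. Hence, for $t\in[j/k,(j+1)/k]$,
$$\|v(j/k)d(r,t)v(j/k)^*-d(r,0)\|\le\eta.$$
The entries of $d(r,0)$ in positions $j$ and $j+1$ differ by at most $\eta$, so
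$d(r,0)$ is within $\eta$ of a matrix which commutes with $R_j(t)$. Therefore
$\|v(t)d(r,t)v(t)^*-d(r,0)\|\le 3\eta$. If $r\le 1/k$, then both $d(r,t)$ and $d(r,0)$
are within $\eta$ of $1_{k+1}\otimes x(0)$. It follows that, for all $r$ and $t$,
\begin{equation}\label{flat2}
\|v(g(r)t)\,d(r,t)\,v(g(r)t)^*-d(r,0)\|\le 3\eta.
\end{equation}
Put $z(r,t)=\big(v(g(r)t)\oplus 1_{N-k-1}\big)\big(\sigma_{g(rt)}\oplus 1_{N-1}\big)$.
This equals $1$ when $rt=0$. By \eqref{flat1} and \eqref{flat2}, the error is at most
$5\eta<\ep$.
\end{proof}

The second lemma says that, on a flat set, $\dt$ almost commutes with the
contraction $\theta_t$, up to a path of unitaries.

\begin{lem}\label{Lcommute}
Let $S\subset D\otimes P$ be $\ep$-flat. For any $k,L\ge 1$, there is a unitary
$w\in C([0,1],D\otimes G)$ with $w(1)=1$ such that
$$\|w(t)\,\theta_t(\dt(x))\,w(t)^*-\dt(\theta_t(x))\|<2\ep\qquad (x\in S,\ t\in[0,1]).$$
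\end{lem}

\begin{proof}
Let $z$ be a unitary which witnesses the flatness of $S$. Define a continuous path of
unitaries $u_s\in D\otimes G$ by
$$u_s(r)=\diag\big(1,z(rs\lambda_1),\dots,z(rs\lambda_{N-1})\big).$$
By \eqref{delta}, $\|u_s\dt_{s,t}(x)u_s^*-\dt_{0,t}(x)\|<\ep$ for $x\in S$ and all
$s,t$. Apply this with $s=1$ and with $s=t$. By \eqref{deltarel}, the path
$w(t)=u_t^*u_1$ has the required property.
\end{proof}

The third lemma says that, after $\dt$ has been applied, the contraction hardly
changes Cuntz classes. This is where the multiplicity $L$ is used.

\begin{lem}\label{Lcuntz}
Let $x\in(D\otimes P)_+^1$ and $0<\eta<1$. There is $k_0$ such that, for each
$k\ge k_0$, the following holds for all sufficiently large $L$. With
$y_1=\dt(x)$ and $y_0=\theta_0(\dt(x))$, there are $c_0,c_1\in D\otimes G\otimes P$
such that
$$\|c_i\|^2\le 2/\eta\quad\text{and}\quad\|c_i^*y_ic_i-y_{1-i}\|<7\eta\qquad (i=0,1).$$
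\end{lem}

\begin{proof}
By reparametrizing $x$, choose $x'\in(D\otimes P)_+^1$ with $\|x-x'\|\le\eta$ which is
constant on some interval $[0,r_0]$, $r_0>0$. Let $h:[0,\infty)\to[0,1]$ be
continuous, equal to $1$ on $[3\eta,4\eta]$, and equal to $0$ outside $(2\eta,5\eta)$.
Choose $g_0,g_1,g_2\in C_0((0,1])_+^1$ such that $g_0=1$ on $[r_0,1]$, $g_0g_1=g_0$
and $g_1g_2=g_1$. Choose $k_0$ such that
\begin{equation}\label{cu1}
\|x'(s)-x'(s')\|\le\eta\quad\text{and}\quad\|h(x'(s))-h(x'(s'))\|\le 1/2
\qquad\text{if } |s-s'|\le 1/k_0.
\end{equation}
Fix $k\ge k_0$.

\emph{Step 1: the choice of $L$.} In $E=C_0((0,1],D\otimes U\otimes P)$, consider
$$a_t(r)=g_1(r)\,\theta_{rt}(h(x'))\quad (0\le t\le 1),\qquad
b_j(r)=g_1(r)\,h(x'(rj/k))\quad (0\le j\le k).$$
These elements do not depend on $L$. We claim that each $a_t$ is within $1/2$ of the
ideal generated by $b_0,\dots,b_k$.

Irreducible representations of $E$ factor through point evaluations, so it suffices
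to prove the claim in the fiber over each $r$ with $g_1(r)>0$. Since $U$ is UHF, the
ideal of $D\otimes U$ generated by the elements $h(x'(rj/k))$ is $I\otimes U$ for some
ideal $I$ of $D$. The elements $b_j(r)$ therefore generate the ideal
$I\otimes U\otimes P$. Let $(e_\gamma)$ be an approximate unit of $I$. Then
$(1-e_\gamma)h(x'(rj/k))\to 0$ for each $j$. By \eqref{cu1},
$$\limsup_\gamma\|(1-e_\gamma)a_t(r)\|\le
\limsup_\gamma\sup_{0\le s\le r}\|(1-e_\gamma)h(x'(s))\|\le 1/2.$$
As $e_\gamma a_t(r)\in I\otimes U\otimes P$, the claim follows. By (C2) and (C4), for
all sufficiently large $L$,
\begin{equation}\label{cu2}
\sum_{i=0}^k\la (a_{i/k}-3/4)_+\ra\le L\sum_{j=0}^k\la b_j\ra\quad\text{in }\Cu(E).
\end{equation}
Fix such an $L$.

\emph{Step 2: telescoping.} We work in $D\otimes G\otimes P$, which contains $M_N(E)$
as an ideal. Let $e=e_{00}\in M_N$, and put
$$y_t'=\dt_{1,t}(x'),\qquad d=\eta g_0e,\qquad T=3\eta+2\eta g_2(1-e),\qquad
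b=g_1(1-e)h(y_0').$$
The elements $g_ie$ and $g_i(1-e)$ belong to $G$. Together with $1$ and any one of the
$y_t'$, they generate a commutative \CA, in which we may apply (C3). Also
$g_1e\,h(y_t')=a_te$, and $\la b\ra=L\sum_j\la b_j\ra$.

Let $|t-t'|\le 1/k$. The function $y_{t'}'-y_t'$ lives in the corner $e$, vanishes on
$[0,r_0]$, and has norm at most $\eta$. So $y_{t'}'-d\le y_t'$, and (C1) gives
$(y_{t'}'-T-d)_+\lesssim (y_t'-T)_+$. Consider a point of the spectrum at which
$y_{t'}'-T>0$ and $y_{t'}'-T-d\le 0$. There $d>0$, so $g_1e=1$, $T=3\eta$ and
$3\eta<y_{t'}'\le 4\eta$. Hence $a_{t'}e=1$ at that point. By (C2) and (C3),
$$\la (y_{t'}'-T)_+\ra\le\la (y_t'-T)_+\ra+\la (a_{t'}-3/4)_+\ra.$$
Applying this $k$ times and using \eqref{cu2}, we obtain
$$\la (y_1'-T)_+\ra\le\la (y_0'-T)_+\ra+\la b\ra.$$
At a point where $b>0$, we have $T=5\eta$ and $2\eta<y_0'<5\eta$. So $b$ is orthogonal
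to $(y_0'-T)_+$, and $b+(y_0'-T)_+\lesssim (y_0'-2\eta)_+$. Since $T\le 5\eta$ and
$\|y_i-y_i'\|\le\eta$, we conclude from (C1) and (C2) that
$$(y_1-6\eta)_+\lesssim (y_1'-5\eta)_+\lesssim (y_0'-2\eta)_+\lesssim (y_0-\eta)_+.$$
We also have $b=g_1(1-e)h(y_1')$. So the same argument, run in the opposite direction,
gives $(y_0-6\eta)_+\lesssim (y_1-\eta)_+$.

\emph{Step 3: the norm bound.} Fix $i\in\{0,1\}$, and choose $c$ with
$\|c^*(y_i-\eta)_+c-(y_{1-i}-6\eta)_+\|<\eta$. Let $f(\tau)=((\tau-\eta)_+/\tau)^{1/2}$,
with $f(0)=0$, and put $c_i=f(y_i)c$. Then
$$\eta\,c_i^*c_i\le c_i^*y_ic_i=c^*(y_i-\eta)_+c.$$
The right hand side has norm at most $2$, and its distance to $y_{1-i}$ is less than
$7\eta$.
\end{proof}

\section{Construction of $A$}

Put $X=B\otimes P$. Let $D_0$ be the full group \CA\ of the free group on countably
many generators, so that every unital separable \CA\ is a quotient of $D_0$. We regard
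$B\subset X\subset D_0\otimes X$. Fix a sequence $(x^{(i)})$ in $D_0\otimes X$ which
contains a dense subset of each of $B$, $X$ and $(D_0\otimes X)_+^1$. Put
$\ep_n=2^{-n}$. Given maps $\phi_n: X\to X$, write
$\phi_{m,n}=\phi_{n-1}\circ\cdots\circ\phi_m$ for $m<n$, and $\phi_{n,n}=\id$.

\begin{lem}\label{Lsystem}
There are u.c.p.\ maps $\phi_n: X\to X$, unitaries $V_n\in C([0,1],B)$ with
$V_n(1)=1$, states $\omega_n\in\cV$, and finite sets $F_n\subset D_0\otimes X$ with the
following properties. Put
$$\Theta_t^n=\Ad V_n(t)\circ\theta_t,\qquad S_1=\emptyset,\qquad S_{n+1}=\phi_n(F_n\cap X).$$
Then, for all $n\ge 1$ and $t\in[0,1]$,

{\rm (1)} $1\in F_n$, $\phi_{m,n}(x^{(i)})\in F_n$ for $m,i\le n$, and
$\phi_n(F_n)\subset F_{n+1}$;

{\rm (2)} $\|\phi_n(xyz)-\phi_n(x)\phi_n(y)\phi_n(z)\|<\ep_n$ for $x,y,z\in F_n$;

{\rm (3)} $\|\phi_n(b)-b\|<\ep_n$ for $b\in\Theta_t^n(F_n\cap B)\cup\Theta_0^n(S_n)$;

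{\rm (4)} $S_{n+1}$ is $\ep_{n+1}$-flat over $B$;

{\rm (5)} $\|\Theta_t^{n+1}(\phi_n(x))-\phi_n(\Theta_t^n(x))\|<2\ep_n$ for $x\in S_n$;

{\rm (6)} if $x\in F_n$ is a positive contraction, $2\le l\le n$, $y_1=\phi_n(x)$ and
$y_0=\Theta_0^{n+1}(y_1)$, then there are $c_0,c_1$ such that
$y_i,c_i,c_i^*\in F_{n+1}$,
$$\|c_i\|^2\le 2l\quad\text{and}\quad\|c_i^*y_ic_i-y_{1-i}\|<7/l\qquad (i=0,1);$$

{\rm (7)} $\|(\omega_{n+1}\otimes\id_P)(\phi_n(x))-(\omega_n\otimes\id_P)(x)\|<\ep_n$ for
$x\in F_n\cap X$.
\end{lem}

\begin{proof}
Start with $V_1=1$, $F_1=\{1,x^{(1)}\}$ and any $\omega_1\in\cV$. Suppose that $V_n$,
$\omega_n$, $F_n$ and $\phi_1,\dots,\phi_{n-1}$ have been chosen, and that $S_n$ is
$\ep_n$-flat.

Choose first $k$ and then $L$ so large that two conditions hold. The set
$\dt(F_n\cap X)$ is $\ep_{n+1}$-flat over $B\otimes G$ (Lemma \ref{Lflat}). The
conclusion of Lemma \ref{Lcuntz} holds, with $D=D_0\otimes B$, for every positive
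contraction $x\in F_n$ and every $\eta=1/l$ with $2\le l\le n$.

Lemma \ref{Lcommute}, applied to $S_n$, gives a unitary $w\in C([0,1],B\otimes G)$.
Lemma \ref{Lcentral}, applied to $\omega_n$, gives maps $\Phi_m: B\otimes G\to B$ and
states $\omega_m'$. Put
$$\Psi_m=(\Phi_m\otimes\id_P)\circ\dt: X\to X.$$
For large $m$, let $v_m\in C([0,1],B)$ be the polar part of $\Phi_m(w)$, so that
$v_m(1)=1$. We will take
$$\phi_n=\Psi_m,\qquad V_{n+1}=V_nv_m,\qquad \omega_{n+1}=\omega_m'$$
for a sufficiently large $m$.

The sequence $(\Psi_m)$ is asymptotically multiplicative, and $\Psi_m(b)\to b$
uniformly on compact subsets of $B$. The elements $b$ which occur in (3), as $t$
varies, form a compact subset of $B$. So (2) and (3) hold for large $m$.

Note that $\Phi_m\otimes\id_P$ commutes with $\theta_t$. Let
$z\in C([0,1],B\otimes G\otimes U)$ witness the flatness of $\dt(F_n\cap X)$. By
\eqref{polar}, the polar part of $\Phi_m(z)$ witnesses (4) for large $m$.

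Let $x\in S_n$. By Lemma \ref{Lcommute} and \eqref{polar},
$$\limsup_m\ \sup_t\|v_m(t)\,\theta_t(\Psi_m(x))\,v_m(t)^*-\Psi_m(\theta_t(x))\|<2\ep_n.$$
Since $\Psi_m(V_n(t))\to V_n(t)$ uniformly in $t$, we also have
$$\lim_m\ \sup_t\|V_n(t)\,\Psi_m(\theta_t(x))\,V_n(t)^*-\Psi_m(\Theta_t^n(x))\|=0.$$
These two estimates give (5) for large $m$.

For (6), let $c_0',c_1'$ be the images under $\Phi_m$ of the elements provided by
Lemma \ref{Lcuntz}. Then $\|c_i'\|^2\le 2l$. For large $m$, they satisfy the required
estimates with $\theta_0(y_1)$ in place of $y_0$. So we may take
$c_0=V_{n+1}(0)c_0'$ and $c_1=c_1'V_{n+1}(0)^*$.

By Lemma \ref{Lcentral}(3) and \eqref{deltarel}, for every $x\in X$,
$$(\omega_m'\otimes\id_P)(\Psi_m(x))\to(\omega_n\otimes\mu\otimes\id_P)(\dt(x))
=(\omega_n\otimes\id_P)(x)$$
in norm. So (7) holds for large $m$.

Fix an $m$ for which all of this holds. Finally, let $F_{n+1}$ consist of the finitely
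many elements required by (1) and (6).
\end{proof}

\begin{df}\label{DA}
Let $X_\infty=\ell^\infty(X)/c_0(X)$, and write $[a_n]$ for the class of a bounded
sequence $(a_n)$. Define u.c.p.\ maps $\phi_{m,\infty}: X\to X_\infty$ by
$\phi_{m,\infty}(x)=[\phi_{m,n}(x)]$. Here and below, terms which are not defined are
taken to be $0$. Then $\phi_{n,\infty}\circ\phi_{m,n}=\phi_{m,\infty}$. Following
\cite{BK}, put
$$A=\overline{\bigcup\nolimits_m\phi_{m,\infty}(X)}.$$
A \emph{thread} is a sequence $(a_n)_{n\ge m}$ with $a_m\in F_m$ and
$a_{n+1}=\phi_n(a_n)$. Its \emph{limit} is $\phi_{m,\infty}(a_m)$. By
Lemma \ref{Lsystem}(1), $a_n\in F_n$ for all $n\ge m$. If the thread lies in $X$, then
$a_n\in S_n$ for $n>m$. The limits of threads in $X$ are dense in $A$, again by
Lemma \ref{Lsystem}(1).

Let $\cA\subset\ell^\infty(D_0\otimes X)$ be the closed linear span of the sequences
$(d\otimes a_n)_n$ with $d\in D_0$ and $[a_n]\in A$.
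\end{df}

\begin{lem}\label{Llimit}
\hfill

{\rm (1)} $A$ is a separable unital \SCA\ of $X_\infty$. If $a=[a_n]\in A$, then
$\phi_{n,\infty}(a_n)\to a$.

{\rm (2)} $\cA$ is a \CA\ which contains all threads. The formula
$\Lambda((a_n))=\lim_n\phi_{n,\infty}(a_n)$ defines a surjective homomorphism
$\Lambda:\cA\to D_0\otimes A$.

{\rm (3)} In $D_0\otimes A$, we have
$\|\phi_{m,\infty}(xyz)-\phi_{m,\infty}(x)\phi_{m,\infty}(y)\phi_{m,\infty}(z)\|\le 2\ep_m$
for $x,y,z\in F_m$.

{\rm (4)} The limits of threads of positive contractions are dense in $(D_0\otimes A)_+^1$.
\end{lem}

\begin{proof}
(1) Clearly $A$ is a separable closed self-adjoint subspace which contains $1$. Let
$(a_n)$ and $(b_n)$ be threads in $X$, with limits $a$ and $b$. By
Lemma \ref{Lsystem}(2), for large $n$ and all $p\ge n$,
$$\|\phi_{n,p}(a_nb_n)-a_pb_p\|\le\ep_n+\dots+\ep_{p-1}\le 2\ep_n.$$
So $\phi_{n,\infty}(a_nb_n)\to ab$, and $ab\in A$. Hence $A$ is a \CA. The second
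assertion is obvious for $a\in\phi_{m,\infty}(X)$. It passes to the closure, because
$\limsup_n\|\phi_{n,\infty}(a_n-a_n')\|\le\|[a_n]-[a_n']\|$.

(2) By (1), the sequences $(d\otimes a_n)$ span a $*$-algebra. On this span the limit
exists, it sends $(d\otimes a_n)$ to $d\otimes[a_n]$, and it is contractive. So it
exists on $\cA$, and defines a homomorphism with dense, hence full, range. A thread
$(a_n)_{n\ge m}$ lies in $\cA$, as one sees by approximating $a_m$ by finite sums of
elementary tensors.

(3) Let $(x_n)$, $(y_n)$ and $(z_n)$ be the threads which start at $x$, $y$ and $z$.
By (2), the elements $\phi_{n,\infty}(x_ny_nz_n)$ converge to the product of the three
limits. By Lemma \ref{Lsystem}(2), the $n$-th of these elements differs from the next
by less than $\ep_n$.

(4) Lift $a\in(D_0\otimes A)_+^1$ to a positive contraction $(a_n)\in\cA$. Then $a$ is
approximated by $\phi_{m,\infty}(a_m)$ for large $m$, and hence by
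$\phi_{m,\infty}(x^{(i)})$ for some positive contraction $x^{(i)}$. By
Lemma \ref{Lsystem}(1), this element is the limit of a thread of positive contractions.
\end{proof}

\section{Conclusion of the construction}

Condition (5) of Lemma \ref{Lsystem} says that the maps $\Theta_t^n$ approximately
intertwine the system with itself, in the sense of Elliott, uniformly in $t$. This
gives the homotopies.

\begin{thm}\label{Thomotopy}
There are unital homomorphisms $j: B\to A$ and $\kappa: A\to B$, and homotopies
$\Theta_t: A\to A$ and $\rho_t: B\to B$, such that
$$\Theta_1=\id_A,\qquad\Theta_0=j\kappa,\qquad\rho_1=\id_B,\qquad\rho_0=\kappa j,
\qquad\Theta_tj=j\rho_t.$$
Moreover, every $\rho_t$ is approximately inner.
\end{thm}

\begin{proof}
Define unital homomorphisms $j: B\to X_\infty$ and $\Theta_t: A\to X_\infty$ by
$$j(b)=[b]\qquad\text{and}\qquad\Theta_t([a_n])=[\Theta_t^n(a_n)].$$
Since $V_n(1)=1$, we have $\Theta_1^n=\id$ and $\Theta_1=\id_A$.

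Let $b\in B$ be one of the elements $x^{(i)}$. Then $b\in F_n$ for all large $n$, and
Lemma \ref{Lsystem}(3), with $t=1$, gives $\|\phi_{n,\infty}(b)-j(b)\|\le 2\ep_n$.
Hence $j(B)\subset A$.

Let $(a_n)$ be a thread in $X$, with limit $a$. For large $n$ we have $a_n\in S_n$, and
Lemma \ref{Lsystem}(5) gives
$$\|\phi_{n,\infty}(\Theta_t^n(a_n))-\Theta_t(a)\|\le\sum_{p\ge n}2\ep_p=4\ep_n
\qquad (t\in[0,1]).$$
So $\Theta_t(a)\in A$, and $t\mapsto\Theta_t(a)$ is a uniform limit of continuous
functions. By density, $(\Theta_t)$ is a homotopy of endomorphisms of $A$.

For the same thread, (3) and (5) of Lemma \ref{Lsystem} give
$$\|\Theta_0^{n+1}(a_{n+1})-\Theta_0^n(a_n)\|<3\ep_n$$
for large $n$. Recall that $\Theta_0^n(X)\subset B$. By density, the limit
$$\kappa([a_n])=\lim_n\Theta_0^n(a_n)$$
exists in $B$ for every $[a_n]\in A$. This defines a unital homomorphism, and
$\Theta_0=j\kappa$.

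Let again $b\in B$ be one of the $x^{(i)}$, and let $n$ be large. Then
$\phi_{n-1}(b)\in S_n$ and $\|\phi_{n-1}(b)-b\|<2\ep_n$. So Lemma \ref{Lsystem}(5)
gives $\|\Theta_t^{n+1}(\phi_n(b))-\phi_n(\Theta_t^n(b))\|<6\ep_n$. Applying
Lemma \ref{Lsystem}(3) to $b$ and to $\Theta_t^n(b)$, we obtain
$$\|\Theta_t^{n+1}(b)-\Theta_t^n(b)\|<8\ep_n\qquad (t\in[0,1]).$$
Therefore $\rho_t(b)=\lim_nV_n(t)bV_n(t)^*$ exists for every $b\in B$, uniformly in $t$.
This is a homotopy of approximately inner endomorphisms. The identities
$\rho_1=\id_B$, $\rho_0=\kappa j$ and $\Theta_tj=j\rho_t$ follow from the definitions.
\end{proof}

\begin{thm}\label{Tcuntz}
Let $D$ be any \CA\ and let $t\in[0,1]$. Then $\rho_t(b)\sim b$ for all
$b\in(D\otimes B)_+$, and $\Theta_t(a)\sim a$ for all $a\in(D\otimes A)_+$. In
particular, $\kappa$ is injective.
\end{thm}

\begin{proof}
The first assertion holds because $\rho_t$ is approximately inner.

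For the second, we begin with $t=0$ and $D=D_0$. Let $a\in(D_0\otimes A)_+^1$ and
$l\ge 2$. By Lemma \ref{Llimit}(4), there is a thread $(a_n)$ of positive contractions
whose limit $a'$ satisfies $(2l+1)\|a-a'\|<1/l$. Put
$$a_n''=\phi_{n,\infty}(\Theta_0^n(a_n)).$$
Then $a_n''\to\Theta_0(a')$. Indeed, the relation
$\lim_n\phi_{n,\infty}(\Theta_0^n(z_n))=\Theta_0(\Lambda((z_n)))$ holds for the sequences
which span $\cA$, by Lemma \ref{Llimit}(1), and hence for all $(z_n)\in\cA$.

For large $n$, apply Lemma \ref{Lsystem}(6) to $a_{n-1}\in F_{n-1}$. Let $\bar c_0$ and
$\bar c_1$ be the images under $\phi_{n,\infty}$ of the resulting elements of $F_n$. By
Lemma \ref{Llimit}(3),
$$\|\bar c_0^*a_n''\bar c_0-a'\|\le 7/l+2\ep_n\qquad\text{and}\qquad
\|\bar c_1^*a'\bar c_1-a_n''\|\le 7/l+2\ep_n.$$
The bound $\|\bar c_i\|^2\le 2l$ does not depend on $n$. So, for large $n$,
$$\|\bar c_0^*\Theta_0(a)\bar c_0-a\|<9/l\qquad\text{and}\qquad
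\|\bar c_1^*a\bar c_1-\Theta_0(a)\|<9/l.$$
As $l$ is arbitrary, $\Theta_0(a)\sim a$.

Now let $D$ be arbitrary. An element $a\in(D\otimes A)_+$ lies in $D_1\otimes A$ for
some separable $D_1\subset D$. This algebra is an ideal of $D_1^\dagger\otimes A$, which
is a quotient of $D_0\otimes A$ by a map that commutes with $\Theta_0$. Lifting $a$ to a
positive element, we obtain $\Theta_0(a)\sim a$. Finally, for any $t$,
$$\Theta_t(a)\sim\Theta_t(j\kappa(a))=j\rho_t(\kappa(a))\sim j\kappa(a)\sim a.$$
If $a\ge 0$ and $\kappa(a)=0$, then $a\sim 0$, and so $a=0$.
\end{proof}

It remains to see that $C$ has not been lost in the limit.

\begin{prop}\label{Pfactor}
$C$ approximately factors through $A$.
\end{prop}

\begin{proof}
By Lemma \ref{Lsystem}(7), the limit
$$\Omega([a_n])=\lim_n(\omega_n\otimes\id_P)(a_n)$$
exists for threads in $X$, and hence on all of $A$. It defines a u.c.p.\ map
$\Omega: A\to P$. If $x\in X$ is one of the $x^{(i)}$, then the same condition gives
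$$\|\Omega(\phi_{n,\infty}(x))-(\omega_n\otimes\id_P)(x)\|\le 2\ep_n$$
for large $n$. So the left hand side tends to $0$ for every $x\in X$. Taking
$x=1\otimes f$, we get $\Omega(\phi_{n,\infty}(1\otimes f))\to f$ for all $f\in P$. Thus
$P$ approximately factors through $A$.

Evaluation at $1$ maps $P$ onto $C$. It has a u.c.p.\ right inverse, which sends $c$ to
the function $s\mapsto sc+(1-s)\nu(c)1$. The proposition follows.
\end{proof}

\section{Models and homotopy rigidity}

From now on, $B$ need not be unital.

\begin{thm}\label{Tmodel}
Let $B$ be a separable \CA\ which is not of type I, and let $E$ be a unital separable
exact \CA. Then there is a \SCA\ $A\subset B$, containing the unit of $B$ if there is
one, such that

{\rm (1)} the inclusion $A\to B$ is a homotopy equivalence, and the two homotopies can be
chosen to map every ideal into itself;

{\rm (2)} for every \CA\ $D$, the inclusion induces an isomorphism
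$\Cu(D\otimes A)\to\Cu(D\otimes B)$;

{\rm (3)} $I\mapsto I\cap A$ is an isomorphism from the ideal lattice of $B$ onto that of
$A$, and restriction is an affine homeomorphism from $T(B)$ onto $T(A)$;

{\rm (4)} $E$ approximately factors through $A^\dagger$. In particular, $A$ is not nuclear
if $E$ is not nuclear.
\end{thm}

\begin{proof}
By Theorem \ref{Tquoted}(4), there is a unital \SCA\ $C\subset U$ through which $E$
approximately factors.

If $B$ is unital, let $A$ be the algebra of Definition \ref{DA}. By
Theorem \ref{Tcuntz}, we may identify it with $\kappa(A)\subset B$. Then (4) follows from
Proposition \ref{Pfactor}, since $A$ approximately factors through
$A^\dagger=A\oplus\C$.

If $B$ is not unital, apply the construction to $B^\dagger$. This gives a unital
subalgebra $A_1\subset B^\dagger$. Put $A=A_1\cap B$. Then $A_1=A^\dagger$, so (4) holds.
By Theorem \ref{Tcuntz}, $\rho_t(B)\subset B$ and $\Theta_t(A)\subset A$. Since
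$\kappa j=\rho_0$, we also have $j(B)\subset A$. So all the maps restrict to $A$ and $B$.

In both cases, the inclusion $\kappa: A\to B$ and the maps $j$, $\rho_t$, $\Theta_t$
satisfy the identities of Theorem \ref{Thomotopy} and the Cuntz equivalences of
Theorem \ref{Tcuntz}. Cuntz equivalent elements generate the same ideal. This gives (1).
It also shows that $I\mapsto\kappa^{-1}(I)$ and $J\mapsto j^{-1}(J)$ are mutually inverse
maps between the ideal lattices. Theorem \ref{Tcuntz}, with $D\otimes\cK$ in place of
$D$, shows that $\kappa$ and $j$ induce mutually inverse maps in (2).

Finally, let $\tau$ be a tracial state. For positive $a$, we have
$$\tau(a)=\int_0^\infty d_\tau((a-s)_+)\,ds,$$
where $d_\tau(x)=\lim_n\tau(x^{1/n})$ depends only on the Cuntz class of $x$. Hence
$\tau\circ j\kappa=\tau$ for $\tau\in T(A)$, and $\tau\circ\kappa j=\tau$ for
$\tau\in T(B)$. In particular, composition with $\kappa$ and with $j$ preserves the norms
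of traces. These two maps are therefore mutually inverse affine homeomorphisms between
$T(B)$ and $T(A)$, and (3) is proved.
\end{proof}

To distinguish many such subalgebras, we combine property (T) with separability, in the
manner of \cite{Oz}.

\begin{lem}\label{Lcount}
There is a family $(E_\chi)_{\chi\in\T}$ of unital separable exact \CA s with the
following property. For every unital separable \CA\ $Y$, there are only countably many
$\chi$ such that $E_\chi$ approximately factors through $Y$.
\end{lem}

\begin{proof}
Let $H_5(\Z)=\Z^4\times\Z$ be the Heisenberg group, with product
$(v,m)(v',m')=(v+v',m+m'+\sigma(v,v'))$, where $\sigma$ is the standard symplectic form.
The group $\Gamma=H_5(\Z)\rtimes\mathrm{Sp}_4(\Z)$ has property (T)
(\cite[Section 1.7]{BHV}). So there are a finite set $Q\subset\Gamma$ and $\gamma>0$ such
that a unitary representation $\varrho$ of $\Gamma$ has a non-zero invariant vector
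whenever it has a unit vector $\xi$ with $|\la\varrho(g)\xi,\xi\ra-1|<\gamma$ for all
$g\in Q$. The element $z=(0,1)$ is central in $\Gamma$ and has infinite order.

Let $E_\chi$ be the quotient of $C_r^*(\Gamma)$ by the ideal generated by $z-\chi 1$, and
let $u_g^\chi\in E_\chi$ be the image of $g$. The canonical conditional expectation of
$C_r^*(\Gamma)$ onto $C^*(z)\cong C(\T)$ is tracial, because $z$ is central. Composing it
with evaluation at $\chi$ gives a tracial state $\tau_\chi$ of $E_\chi$. Since $\Gamma$ is
linear, $C_r^*(\Gamma)$ is exact (\cite{GHW}), and so is its quotient $E_\chi$
(\cite{Ki}).

Suppose that $\psi: E_\chi\to E_{\chi'}$ is u.c.p.\ and
$\|\psi(u_g^\chi)-u_g^{\chi'}\|<\gamma$ for $g\in Q$. We claim that $\chi=\chi'$. The
formula $x\otimes y^{\mathrm{op}}\mapsto\tau_{\chi'}(\psi(x)y)$ defines a state of
$E_\chi\otimes_{\max}E_{\chi'}^{\mathrm{op}}$. On its GNS space, consider the
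representation
$$\varrho(g)=u_g^\chi\otimes\big((u_g^{\chi'})^*\big)^{\mathrm{op}}.$$
The cyclic vector satisfies the inequality above, so $\varrho$ has a non-zero invariant
vector. But $\varrho(z)$ is the scalar $\chi\overline{\chi'}$. This proves the claim.

Now suppose that $E_\chi$ approximately factors through $Y$ for uncountably many $\chi$.
For these $\chi$, choose u.c.p.\ maps $\alpha_\chi: E_\chi\to Y$ and
$\beta_\chi: Y\to E_\chi$ with $\|\beta_\chi\alpha_\chi(u_g^\chi)-u_g^\chi\|<\gamma/2$ for
$g\in Q$. Since $Y$ is separable, there are $\chi\ne\chi'$ such that
$\|\alpha_\chi(u_g^\chi)-\alpha_{\chi'}(u_g^{\chi'})\|<\gamma/2$ for $g\in Q$. Then
$\psi=\beta_{\chi'}\alpha_\chi$ contradicts the claim.
\end{proof}

\begin{thm}\label{Tmany}
Let $B$ be a separable \CA\ which is not of type I. Then $B$ has continuum many
non-nuclear \SCA s, no two of them stably isomorphic, which satisfy {\rm (1)}, {\rm (2)}
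and {\rm (3)} of Theorem \ref{Tmodel}. If $B$ is simple, then they are simple. If $B$ is
$\cZ$-stable, then they can be chosen to be $\cZ$-stable.
\end{thm}

\begin{proof}
For $\chi\in\T$, let $A_\chi$ be given by Theorem \ref{Tmodel} for the exact non-nuclear
algebra $E=E_\chi\oplus C_r^*(\mathbb{F}_2)$. Then $A_\chi$ is not nuclear, and $E_\chi$
approximately factors through $A_\chi^\dagger$. Unitizing the embedding of $A_\chi$ as a
corner of $A_\chi\otimes\cK$, and the compression onto that corner, we see that $E_\chi$
approximately factors through $(A_\chi\otimes\cK)^\dagger$. By Lemma \ref{Lcount}, each
stable isomorphism class contains $A_\chi$ for only countably many $\chi$. So continuum
many classes occur. The statement about simplicity follows from (3).

If $B$ is $\cZ$-stable, use $A_\chi\otimes\cZ\subset B\otimes\cZ\cong B$ instead. The
conclusions of Theorems \ref{Thomotopy} and \ref{Tcuntz} persist after tensoring with
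$\cZ$, and (1), (2), (3) were derived from them alone. Slicing by a state of $\cZ$ shows
that $A_\chi^\dagger$ approximately factors through $(A_\chi\otimes\cZ)^\dagger$. So the
argument above applies to these algebras as well.
\end{proof}

Recall that a \CA\ is elementary if it is isomorphic to the algebra of compact operators
on some Hilbert space.

\begin{cor}\label{Crigid}
For a separable simple \CA\ $B$, the following are equivalent.

{\rm (1)} $B$ is elementary.

{\rm (2)} Every simple \CA\ which is homotopy equivalent to $B$ is isomorphic to $B$.

{\rm (3)} Every simple \CA\ which is homotopy equivalent to $B$ is stably isomorphic to $B$.

{\rm (4)} Every simple \CA\ which is homotopy equivalent to $B$ is nuclear.
\end{cor}

\begin{proof}
If $B$ is not elementary, then it is not of type I. In that case (2), (3) and (4) all
fail, by Theorem \ref{Tmany}.

Suppose that $B$ is elementary, and let $A$ be simple and homotopy equivalent to $B$. An
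endomorphism of a simple \CA\ is either zero or isometric, so the identity is not
homotopic to zero. Hence $A$ and $B$ embed into each other. A simple \SCA\ of an
elementary \CA\ is elementary, and two separable elementary \CA s which embed into each
other are isomorphic. So (2) holds, and (3) and (4) follow.
\end{proof}

\begin{cor}\label{CZ}
Let $B$ be a unital separable simple nuclear $\cZ$-stable \CA. Then there are continuum
many mutually non-isomorphic unital separable simple exact $\cZ$-stable \CA s which are
homotopy equivalent to $B$, have the same Elliott invariant and the same Cuntz semigroup
as $B$, and are not nuclear.
\end{cor}

\begin{proof}
Take the $\cZ$-stable subalgebras of Theorem \ref{Tmany}. They are exact because $B$ is
nuclear. The inclusion is a unital homotopy equivalence, so it induces an isomorphism of
ordered $K$-theory which preserves the unit. By Theorem \ref{Tmodel}(3), it induces an
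isomorphism of the whole Elliott invariant.
\end{proof}

\begin{rem}
(1) Corollary \ref{CZ} applies to $\cZ$, to the UHF-algebras, to the irrational rotation
algebras and to the Cuntz algebras. The word ``exact'' cannot be changed to
``non-exact'', because a simple \CA\ which is homotopy equivalent to $B$ embeds into $B$.
For the same reason, the exactness of $E$ is needed in Theorem \ref{Tmodel} when $B$ is
exact: exactness passes to subalgebras, and from $A^\dagger$ to any algebra which
approximately factors through it.

(2) For $B=U$, one may tensor with $U$ in place of $\cZ$ in the proof of
Theorem \ref{Tmany}. The resulting simple non-nuclear algebras are homotopy equivalent to
$U$. They have the Cuntz semigroup of $U$, and hence a unique normalized quasitrace. So
they have stable rank one and real rank zero, by \cite{R1} and \cite{R2}. For a general
$B$, we have not shown that $A$ has the same real rank or stable rank as $B$.
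\end{rem}

\end{document}
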